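\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\free}{\C\langle\Sigma\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Regularity of Unambiguous Grammars\\ and the Kurosh Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularity is undecidable for context-free languages and decidable for
deterministic ones. The intermediate case of unambiguous grammars is
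open, and we give a partial solution. We show that if an unambiguous
grammar in Chomsky normal form with $n$ nonterminals generates a
regular language, then the numbers of words that fit into a context
obey a linear recurrence of order at most $8(n+1)^24^n$, the same for
all contexts. This yields a regularity test that never errs, and that
terminates unless the syntactic algebra of the language is a
counterexample to the Kurosh problem, i.e.\ algebraic but of infinite
dimension. In particular, regularity is decidable for unambiguous
languages that have no infinite antichain of residuals, and for those
whose syntactic algebra satisfies a polynomial identity. We also bound
the size of the minimal automaton by the width of its inclusion order
times a doubly exponential function of the grammar size. Finally, we
show that recurrences alone cannot remove the exception: we construct
a non-regular language whose syntactic algebra is algebraic.
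\end{abstract}

\section{Introduction}

\noindent Whether an infinite-state description has finite-state
behaviour is one of the basic decision problems of automata theory. For
context-free grammars, this \emph{regularity problem} is
undecidable~\cite{BPS61}, and no computable function bounds the size of
a finite automaton in terms of the size of an equivalent
grammar~\cite{MF71}. For deterministic pushdown automata, the problem
is decidable~\cite{Stearns67}, with a doubly exponential size
bound~\cite{Valiant75}. Unambiguous grammars lie between these two
models, and to our knowledge their regularity problem is still open.

One half of the problem has long been understood. The words of an
unambiguous language can be counted by algebraic
equations~\cite{CS63}, and by comparing counts one can decide whether
the language equals a \emph{given} regular
language~\cite{Semenov73}. Regularity is therefore semi-decidable. What
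is missing is a finite certificate of non-regularity. The generating
function does not provide one: that of $\{a^kb^k\mid k\ge0\}$ is
rational, and remains so after intersection with any regular language.

In the present work, we obtain certificates by counting in all
\emph{contexts} at once. For words $u,v$, consider the number of words
$w$ of length $k$ such that $uwv\in L$. If $L$ is regular, then these
sequences satisfy one linear recurrence that does not depend on $u$ and
$v$. Our main technical result (Theorem~\ref{thm:bound}) bounds the
order of this recurrence by a singly exponential function of the size
of an unambiguous grammar for $L$, with no reference to the size of the
automaton. A violation of the bound is witnessed by a single non-zero
determinant.

The resulting test (Theorem~\ref{thm:main}) can fail to terminate only
if the syntactic algebra of $L$ has infinite dimension although each of
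its elements is algebraic. Whether finitely generated algebras of this
kind exist is the Kurosh problem; the first examples are due to
Golod~\cite{Golod64}. We deduce decidability for two classes of
unambiguous languages that are defined without any restriction on the
shape of the grammar, as well as a bound on the size of the minimal
automaton (Corollaries~\ref{cor:classes} and~\ref{cor:size}).

We do not settle the regularity problem in full, since we cannot
exclude that some unambiguous language has such a syntactic algebra. We
do show that this possibility is real for arbitrary languages
(Theorem~\ref{thm:example}). Thus, the existence of uniform recurrences
does not characterize regularity.

\paragraph*{Related Work} Decision procedures based on counting go back
to Semenov~\cite{Semenov73}; see~\cite{SS78} for a textbook
account. Honkala~\cite{Honkala97} decides rationality of algebraic
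series with bounded support, and Balaji et al.~\cite{BCNSW23} study the
complexity of counting problems for grammars. Syntactic algebras are
due to Reutenauer~\cite{Reutenauer80}, and Restivo and
Reutenauer~\cite{RR84} relate finiteness of syntactic monoids to the
Burnside problem. The idea of embedding series over a product of free
monoids into a division ring, in order to count dimensions there, is
taken from Harju and Karhum\"aki~\cite{HK91}. Our counterexample uses
the Amitsur--Levitzki identity~\cite{AL50}. Makarov~\cite{Makarov22}
discusses such identities as an obstacle to extending Semenov's method
to the equivalence problem.

\section{Preliminaries}

\noindent We fix notation and collect the published results that we
use. Throughout, $\Sigma$ is a finite alphabet and $\eps$ is the empty
word.

\subsection{Syntactic Algebras}

\noindent We write $\free$ for the algebra of finite complex linear
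combinations of words. We identify a language $L\subseteq\Sigma^*$ with
its characteristic function, which we extend to a linear map
$L\colon\free\to\C$. The \emph{residuals} of $L$ are the languages
$u^{-1}L=\{w\mid uw\in L\}$, ordered by inclusion.

\begin{defn}
  The \emph{syntactic algebra} $\Syn_L$ is the quotient of $\free$ by
  the ideal
  \[
    \{x\mid L(uxv)=0\text{ for all }u,v\in\Sigma^*\}.
  \]
  The \emph{order} $o_L(x)$ of $x\in\free$ is the least degree of a
  monic polynomial $\mu\in\C[z]$ such that $\mu(x)=0$ in $\Syn_L$, or
  $\infty$ if there is none. The algebra $\Syn_L$ is \emph{algebraic}
  if all orders are finite.
\end{defn}

\noindent Thus, $o_L(x)$ is the least order of a linear recurrence
satisfied by all the sequences $(L(ux^kv))_{k\ge0}$. For
$T=\sum_{a\in\Sigma}a$, the number $L(uT^kv)$ counts the words of
length $k$ that fit into the context $(u,v)$.

A language is regular iff its syntactic algebra has finite
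dimension. Indeed, $\Syn_L$ is spanned by the syntactic monoid.
Conversely, if $\Syn_L$ has finite dimension, then the $0/1$-matrix
$(L(uv))_{u,v}$ has finite rank, and hence only finitely many distinct
rows.

\begin{expl}\label{expl:running}
  \begin{enumerate}[wide]
  \item For $L=\{a^kb^k\mid k\ge 0\}$, the matrix $(L(a^kb^i))_{i,k}$
    is the identity, so $o_L(a)=\infty$. More generally, a word that
    has infinitely many distinct powers in the syntactic monoid has
    infinite order.
  \item Let $L$ consist of the words over $\{a,b\}$ that are not
    prefixes of the Thue--Morse word. That word is cube-free, so the
    syntactic monoid satisfies $w^3=w^4$, and every word has finite
    order. However, $2^k-L(T^ka)$ is $1$ if the $(k+1)$-st letter of
    the Thue--Morse word is $a$, and $0$ otherwise. A $0/1$-sequence
    that satisfies a linear recurrence is ultimately periodic, so
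    $o_L(T)=\infty$. Hence, counting detects strictly more than the
    pumping of single words does.
  \end{enumerate}
\end{expl}

\noindent An algebra \emph{satisfies a polynomial identity} if some
non-zero polynomial in non-commuting variables vanishes under all
substitutions by its elements.

\begin{fact}\label{fact:pi}
  \begin{enumerate}[wide]
  \item\label{item:kaplansky} A finitely generated algebraic algebra
    that satisfies a polynomial identity has finite
    dimension~\cite{Kaplansky50}.
  \item\label{item:al} The polynomial
    \[
      s_{2j}(x_1,\dots,x_{2j})=\sum_{\pi\in S_{2j}}\sgn(\pi)\,
      x_{\pi(1)}\cdots x_{\pi(2j)}
    \]
    vanishes on $j\times j$-matrices over any commutative
    ring~\cite{AL50}.
  \end{enumerate}
\end{fact}

\subsection{Unambiguous Grammars}

\noindent Grammars are in Chomsky normal form, with rules $A\to a$ and
$A\to BC$, and without useless nonterminals; membership of $\eps$ is
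recorded separately. We write $S$ for the start symbol and
$L_A\subseteq\Sigma^+$ for the language of a nonterminal $A$. In an
unambiguous grammar, every word of $L_A$ has exactly one derivation
tree with root $A$.

\begin{fact}\label{fact:grammar}
  Let $L$ be given by an unambiguous grammar.
  \begin{enumerate}[wide]
  \item\label{item:semenov} It is decidable whether $L$ equals the
    language of a given finite automaton~\cite{Semenov73,SS78}.
  \item\label{item:inverse} Given a non-erasing morphism $h$, one can
    compute an unambiguous grammar for $h^{-1}(L)$~\cite{GU66}.
  \end{enumerate}
\end{fact}

\subsection{A Division Ring of Contexts}

\noindent Let $R$ be the ring of all formal series over the monoid
$\Sigma^*\times\Sigma^*$ with complex coefficients. We write $[u,v]$
for the pair consisting of $u$ and the reversal of $v$. A context is
then extended on either side by multiplying \emph{on the left}:
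\[
  [u',v']\cdot[u,v]=[u'u,\,vv'].
\]
The product of two free groups is bi-orderable, and the series with
well-ordered support over a bi-ordered group form a division
ring~\cite{Neumann49}. Compare group elements first by their total
exponent sum, and break ties by any bi-order. This is again a bi-order,
and it well-orders $\Sigma^*\times\Sigma^*$. Hence $R$ embeds into a
division ring $K$ whose centre contains $\C$.

We work in the ring $K((t))$ of Laurent series in a central variable
$t$. By expanding coefficients in a $\C$-basis of $K$, one sees that
the multiplication map $K\otimes_\C\C((t))\to K((t))$ is
injective. For a $\C$-subspace $V\subseteq\C((t))$, we write $KV$ for
the image of $K\otimes_\C V$. Then
\begin{equation}\label{eq:disjoint}
  \dim_K KV=\dim_\C V,\qquad KV\cap KV'=K(V\cap V').
\end{equation}
All vector spaces over $K$ are left vector spaces.

\section{Uniform Recurrences}

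\noindent We next bound the orders of linear forms in a regular
language. For this section, fix an unambiguous grammar with $n\ge1$
nonterminals for a language $L$, and an element
$x=\sum_{a\in\Sigma}c_aa$ with $c_a\in\C$. For $w=a_1\cdots a_k$, put
$\bar w=c_{a_1}\cdots c_{a_k}t^k$.

We begin with the series $X_A=\sum_{w\in L_A}\bar w\in\C[[t]]$. By
unambiguity,
\begin{equation}\label{eq:X}
  X_A=\sum_{A\to a}c_at+\sum_{A\to BC}X_BX_C.
\end{equation}
Let $V_m\subseteq\C[[t]]$ be the span of all monomials of degree at
most $m$ in $t$ and the $X_A$.

\begin{lem}\label{lem:curve}
  There is an integer $\delta$ with $1\le\delta\le2^n$ such that for
  all $m$, the following hold.
  \begin{enumerate}
  \item $\dim V_m\le m\delta+1$.
  \item There is a non-zero $s\in\C[t]$ of degree at most $m\delta$
    such that for every $r\in V_m\cap\C(t)$, the product $sr$ is a
    polynomial of degree at most $m\delta$.
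  \end{enumerate}
\end{lem}
\begin{proof}
  The $n$ equations~\eqref{eq:X} define an algebraic subset of
  $\C^{n+1}$. At the origin, their Jacobian with respect to the $X_A$
  is the identity, so this set has dimension $1$ there. The polynomials
  that vanish at the tuple of series $(t,(X_A)_A)$ form a prime
  ideal. Its variety passes through the origin and has positive
  dimension, so it is a one-dimensional component of the set. By
  B\'ezout's inequality~\cite{Heintz83}, the degree $\delta$ of this
  curve is at most $2^n$.

  On the smooth projective model of the curve, let $D$ be the pullback
  of the hyperplane at infinity. This is an effective divisor of degree
  $\delta$ that bounds the poles of $t$ and of all $X_A$. Hence $V_m$
  lies in the Riemann--Roch space of $mD$, which has dimension at most
  $m\delta+1$.

  For $\theta\in\C\cup\{\infty\}$, let $d_\theta$ be the total
  multiplicity of $D$ at the points where $t=\theta$, so that
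  $\sum_\theta d_\theta=\delta$. A pole of $r\in\C(t)$ at $\theta$
  gives a pole of at least the same order at each of these points. So
  if $r\in V_m$, then this order is at most $md_\theta$. Therefore
  $s=\prod_{\theta\in\C}(t-\theta)^{md_\theta}$ has the required
  property.
\end{proof}

\noindent We now add contexts, which we record in $R$ rather than count.
Define elements of $R[[t]]$ by
\begin{align*}
  \lambda_A&=\sum_{u\in L_A}[u,\eps], &
  \rho_A&=\sum_{v\in L_A}[\eps,v],\\
  Y_A&=\sum_{uw\in L_A}[u,\eps]\,\bar w, &
  Z_A&=\sum_{wv\in L_A}[\eps,v]\,\bar w,\\
  F_A&=\sum_{uwv\in L_A}[u,v]\,\bar w,
\end{align*}
where $u,v$ range over $\Sigma^+$ and $w$ ranges over $\Sigma^*$. Once
the $X_A$, $\lambda_A$ and $\rho_A$ are regarded as coefficients, $F_S$
is determined by a small \emph{linear} system:

\begin{lem}\label{lem:linear}
  Let $M=n^2+2n$, and let $\xi$ be the column vector with the $M$
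  entries $Z_A$, $Y_AZ_B$ and $F_A$. There are $g\in R^M$ and an
  $M\times M$-matrix $G$ with entries in $KV_1$ such that $G\xi=g$ and
  $G$ is invertible over $K((t))$.
\end{lem}
\begin{proof}
  We claim that
  \begin{align*}
    Y_A&=\sum_{A\to a}[a,\eps]+\sum_{A\to BC}(\lambda_BY_C+X_CY_B),\\
    Z_A&=\sum_{A\to a}[\eps,a]+\sum_{A\to BC}(\rho_CZ_B+X_BZ_C),\\
    F_A&=\sum_{A\to BC}(\lambda_BF_C+\rho_CF_B+Y_BZ_C).
  \end{align*}
  By unambiguity, a word of length at least $2$ in $L_A$ determines a
  unique rule $A\to BC$ and a unique factorization $yz$ with
  $y\in L_B$ and $z\in L_C$. If the word is $uw$, then either $y$ is a
  proper prefix of $u$, or $z$ is a suffix of $w$. These cases give the
  two summands for $Y_A$, and the argument for $Z_A$ is symmetric. If
  the word is $uwv$, then exactly one of the following holds: $y$ is a
  proper prefix of $u$; or $z$ is a proper suffix of $v$; or $y=uw'$
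  and $z=w''v$ with $w=w'w''$. These cases give the three summands for
  $F_A$.

  Multiply the equation for $Y_A$ on the right by each of the series
  $Z_{A'}$. Together with the equations for $Z_A$ and $F_A$, we obtain
  a system $\xi=H\xi+g$, where $g\in R^M$ and $H$ has entries in
  $R[[t]]\cap KV_1$. The only entries of $H$ with non-zero constant
  term (the coefficient of $[\eps,\eps]t^0$) are the coefficients of
  the $Y_BZ_C$ in the equations for the $F_A$. So the constant term of
  $H$ is nilpotent, and $G=I-H$ is invertible over $R[[t]]$.
\end{proof}

\noindent Elimination in this system will produce a recurrence with
coefficients in $K$. The next lemma lets us return to $\C$. We view
$K^\nat$ as a left module over $K[z]$, with the central variable $z$
acting as the shift.

\begin{lem}\label{lem:descent}
  Let $\phi\in K^\nat$, and suppose that the annihilator of $\phi$ in
  $\C[z]$ is generated by a monic polynomial $\mu$. Then every non-zero
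  $P\in K[z]$ with $P\phi=0$ has degree at least $\deg\mu$.
\end{lem}
\begin{proof}
  Let $\theta$ be a root of $\mu$ of multiplicity $e$, and put
  $\psi=(\mu/(z-\theta)^e)\phi$. Then $(z-\theta)^e\psi=0$ and
  $(z-\theta)^{e-1}\psi\neq0$. Since $\C[z]$ is central, also
  $P\psi=0$. Write $P=\sum_ip_i(z-\theta)^i$, and let $i$ be least such
  that $p_i\neq0$. If $i<e$, then
  \[
    0=(z-\theta)^{e-1-i}P\psi=p_i(z-\theta)^{e-1}\psi\neq0,
  \]
  a contradiction. So $(z-\theta)^e$ divides $P$. Now expand the
  coefficients of $P$ in a $\C$-basis of $K$. Each of the resulting
  complex polynomials is divisible by all these factors
  $(z-\theta)^e$, hence by $\mu$, and one of them is non-zero.
\end{proof}

\begin{thm}\label{thm:bound}
  Let $L$ be generated by an unambiguous grammar with $n$
  nonterminals. If $L$ is regular, then every linear combination $x$ of
  letters satisfies
  \[
    o_L(x)\le N(n):=8(n+1)^24^n.
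  \]
\end{thm}
\begin{proof}
  Write $F=F_S=\sum_k\phi_kt^k$, so that
  \[
    \phi_k=\sum_{u,v\in\Sigma^+}L(ux^kv)\,[u,v].
  \]
  Since $L$ is regular, $o_L(x)$ is finite. Hence the annihilator of
  $\phi=(\phi_k)_k$ in $\C[z]$ is generated by a monic polynomial
  $\mu$, and $F\in K\C(t)$. We have $L(u\mu(x)v)=0$ for all non-empty
  $u,v$. Thus $x\mu(x)x=0$ in $\Syn_L$, and $o_L(x)\le\deg\mu+2$. It
  remains to bound $\deg\mu$.

  Let $\delta$, $M$, $G$, $g$, $\xi$ be as in Lemmas~\ref{lem:curve}
  and~\ref{lem:linear}, and put $m_0=2M\delta$. The $m_0$ increments
  $\dim V_{m+1}-\dim V_m$ for $m_0\le m<2m_0$ sum to at most
  $2m_0\delta$. So we can fix $m$ in this range with increment at most
  $2\delta$, and then
  \begin{equation}\label{eq:count}
    M\dim V_{m+1}<M\dim V_m+(m+1).
  \end{equation}
  Let $e$ be the unit row vector that selects the entry $F_S$ of $\xi$,
  and consider the $K$-linear map
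  \begin{align*}
    (KV_m)^M\oplus K[t]_{\le m}&\to(KV_{m+1})^M,\\
    (y,p)&\mapsto yG-pe.
  \end{align*}
  By~\eqref{eq:disjoint} and~\eqref{eq:count}, its kernel contains a
  non-zero pair $(y,p)$. Since $G$ is invertible, $p\neq0$. Moreover,
  \[
    pF=pe\xi=yG\xi=yg\in KV_m.
  \]
  As $pF$ also lies in $K\C(t)$, it lies in $K(V_m\cap\C(t))$
  by~\eqref{eq:disjoint}. With $s$ as in Lemma~\ref{lem:curve}, it
  follows that $spF$ is a polynomial of degree at most $m\delta$.

  Put $d=m(\delta+1)+1$ and write $sp=\sum_{i=0}^{d}b_it^i$. Comparing
  coefficients in $spF$ gives $\sum_ib_i\phi_{k-i}=0$ for all $k\ge d$.
  That is, the non-zero polynomial $\sum_ib_iz^{d-i}$ annihilates
  $\phi$. By Lemma~\ref{lem:descent},
  \[
    \deg\mu\le d\le4M\delta(\delta+1)\le8(n^2+2n)4^n,
  \]
  and therefore $o_L(x)\le N(n)$.
\end{proof}

\begin{rem}
  An exponential bound is unavoidable. The language $\{a^{2^{n-1}}\}$
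  has an unambiguous grammar with $n$ nonterminals, and the order of
  $a$ is $2^{n-1}+1$.
\end{rem}

\begin{cor}\label{cor:all}
  From an unambiguous grammar for $L$ and a finite set
  $W\subseteq\Sigma^+$, one can compute a number $N_W$ such that, if
  $L$ is regular, then $o_L(x)\le N_W$ for every linear combination $x$
  of words in $W$.
\end{cor}
\begin{proof}
  Extend $\Sigma$ by a new letter for each word in $W$. Let $h$ be the
  morphism that fixes $\Sigma$ and sends each new letter to its
  word. Since $h$ is surjective, $o_{h^{-1}(L)}(x')=o_L(h(x'))$ for all
  $x'$. Every $x$ as in the claim has the form $h(x')$ for a linear
  combination $x'$ of letters. Now apply
  Fact~\ref{fact:grammar}.\ref{item:inverse} and
  Theorem~\ref{thm:bound}.
\end{proof}

\section{A Regularity Test}

\noindent We proceed to turn these bounds into certificates. Fix an
unambiguous grammar for $L$.

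\begin{defn}
  A \emph{counting certificate} consists of a finite set
  $W\subseteq\Sigma^+$, a rational linear combination $x$ of words in
  $W$, and contexts $(u_i,v_i)$ for $0\le i\le N_W$, such that
  \[
    \det\bigl(L(u_ix^kv_i)\bigr)_{0\le i,k\le N_W}\neq0.
  \]
\end{defn}

\noindent A certificate can be checked by finitely many membership
queries. For the first language in Example~\ref{expl:running}, one may
take $x=a$ and the contexts $(\eps,b^i)$.

\begin{thm}\label{thm:main}
  There is an algorithm that takes an unambiguous grammar for a
  language $L$ and, whenever it terminates, correctly reports whether
  $L$ is regular. It terminates unless $\Syn_L$ is algebraic and of
  infinite dimension.
\end{thm}
\begin{proof}
  The algorithm runs two searches in parallel. The first enumerates
  finite automata, and reports regularity when it finds one for $L$
  (Fact~\ref{fact:grammar}.\ref{item:semenov}). It succeeds iff
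  $\Syn_L$ has finite dimension. The second reports non-regularity when
  it finds a counting certificate. A certificate shows that
  $1,x,\dots,x^{N_W}$ are linearly independent in $\Syn_L$, i.e.\ that
  $o_L(x)>N_W$, so this report is correct by Corollary~\ref{cor:all}.

  We show that a certificate exists if $\Syn_L$ is not algebraic. Pick
  $x$ of infinite order. Subtracting a scalar does not change the
  order, so we may assume that $x$ is a combination of words from a
  finite set $W\subseteq\Sigma^+$. The powers of $x$ are linearly
  independent in $\Syn_L$, so there are contexts for which the above
  determinant is non-zero. For these contexts, the determinant is a
  non-zero polynomial in the coefficients of $x$, and hence does not
  vanish at some rational point.
\end{proof}

\noindent To apply the theorem, we need conditions under which an
algebraic syntactic algebra has finite dimension. One such condition
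comes from the inclusion order. Write $\Sigma^{<N}$ for the set of
words of length less than $N$.

\begin{lem}\label{lem:chains}
  Let $T=\sum_{a\in\Sigma}a$. If $o_L(T)\le N$, then the set of
  residuals of $L$ is a union of $|\Sigma^{<N}|+1$ antichains.
\end{lem}
\begin{proof}
  Group the residuals by the number of words of $\Sigma^{<N}$ that they
  contain. Suppose that $u^{-1}L\subseteq v^{-1}L$ lie in the same
  group. The number of words of length $k$ in their difference is
  $L(vT^k)-L(uT^k)$. This sequence vanishes for $k<N$ and satisfies a
  recurrence of order at most $N$, so it vanishes identically. Hence
  the two residuals are equal.
\end{proof}

\begin{cor}\label{cor:classes}
  Regularity is decidable for unambiguous grammars whose language $L$
  is promised to satisfy one of the following conditions.
  \begin{enumerate}
  \item The residuals of $L$ contain no infinite antichain.
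  \item The algebra $\Syn_L$ satisfies a polynomial identity.
  \end{enumerate}
  Neither a bound on antichains nor the identity needs to be known.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:main}, it suffices to show that $L$ is regular if
  $\Syn_L$ is algebraic. In the first case, $L$ has finitely many
  residuals by Lemma~\ref{lem:chains}. In the second case, apply
  Fact~\ref{fact:pi}.\ref{item:kaplansky}.
\end{proof}

\noindent The \emph{width} of a language is the supremum of the sizes
of antichains of its residuals.

\begin{cor}\label{cor:size}
  Let $L$ be a regular language of width $k$ that has an unambiguous
  grammar with $n$ nonterminals. Then the minimal deterministic
  automaton of $L$ has at most
  \[
    k\cdot\bigl(|\Sigma^{<N(n)}|+1\bigr)
  \]
  states. Consequently, given any unambiguous grammar and a number $k$,
  it is decidable whether the grammar generates a regular language of
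  width at most $k$.
\end{cor}
\begin{proof}
  The bound follows from Theorem~\ref{thm:bound} and
  Lemma~\ref{lem:chains}. For the second claim, test the finitely many
  automata within the bound by
  Fact~\ref{fact:grammar}.\ref{item:semenov}. If one of them accepts
  $L$, compute the width from it.
\end{proof}

\begin{rem}
  The test also terminates on all deterministic context-free
  languages. If such a language is not regular, then some word has
  infinitely many distinct powers in its syntactic monoid~\cite{JS21},
  so its syntactic algebra is not algebraic.
\end{rem}

\section{A Non-Regular Language with Uniform Recurrences}

\noindent It is natural to hope that the exception in
Theorem~\ref{thm:main} is void for a general reason, given that $L$
takes only the values $0$ and $1$. We now show that this is not the
case. We put $\Sigma=\{a,b\}$.

\subsubsection*{The construction} For $j\ge1$, let
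\[
  h_j=s_{2j}(w_1,\dots,w_{2j}),\qquad w_i=a^{i-1}ba^{2j-i}.
\]
The words occurring in $h_j$ have coefficient $\pm1$. Each has length
$4j^2$ and contains the letter $b$ exactly $2j$ times.

Put $P_0=1$ and $P_j=(4j^2+1)P_{j-1}$. Positions in words are numbered
from $1$. A position has \emph{level} $j$ if it is divisible by
$P_{j-1}$ but not by $P_j$. A \emph{$j$-block} is the set of positions
strictly between two consecutive non-negative multiples of $P_j$, and
its \emph{skeleton} consists of its $4j^2$ positions of level $j$. The
skeletons partition the set of all positions.

\begin{defn}
  A word $w$ is \emph{valid} if for every $j$ and every $j$-block, the
  letters of $w$ on the skeleton spell a (possibly empty) prefix of a
  word occurring in $h_j$. The \emph{sign} $\sigma(w)$ of a valid word
  is the product of the coefficients of the words spelled on those
  skeletons that lie entirely within $w$. The sign of an invalid word
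  is that of its longest valid prefix. We put
  \[
    E=\{w\in\Sigma^*\mid\sigma(w)=1\}.
  \]
\end{defn}

\begin{lem}\label{lem:nonregular}
  The language $E$ is not regular.
\end{lem}
\begin{proof}
  Every valid word has arbitrarily long valid extensions. It has
  extensions of both signs, since a later $1$-block can be filled with
  either word of $h_1=baab-abba$. All extensions of an invalid word
  have the same sign. So $w$ is valid iff $w^{-1}E$ is neither empty
  nor $\Sigma^*$.

  If $E$ were regular, then the valid words would thus form an infinite
  prefix-closed regular language. It would contain all prefixes of some
  ultimately periodic infinite word, with period $p$, say. Choose
  $j\ge p$ and a $j$-block inside the periodic part. Its skeleton is an
  arithmetic progression, so the word spelled there has period
  $p$. That word has length $4j^2$ and contains $b$, hence contains it
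  at least $4j$ times. So it does not occur in $h_j$, a contradiction.
\end{proof}

\subsubsection*{Cancellation in long factors} Let
$g_j=\sum_y\sigma(y)y$, where $y$ ranges over the valid words of length
$P_j-1$; in particular, $g_0=1$. A $j$-block consists of its skeleton
and of $4j^2+1$ copies of a $(j-1)$-block, which can be filled
independently. Therefore
\[
  g_j=h_j(g_{j-1}a,\;g_{j-1}b)\cdot g_{j-1}.
\]
By Fact~\ref{fact:pi}.\ref{item:al}, $g_j$ vanishes on
$j\times j$-matrices over any commutative ring.

\begin{lem}\label{lem:window}
  Let $j\ge1$ and $\ell=2P_j$. For every word $u$, there is a linear
  combination $z_u$ of words of length $\ell$ such that for all words
  $v$ and all $k\ge\ell$,
  \[
    \sum_{|w|=k}E(uwv)\,w\;\equiv\;z_u\,(a+b)^{k-\ell}
  \]
  modulo the two-sided ideal generated by $g_j$.
\end{lem}
\begin{proof}
  We have $E=(1+\sigma)/2$ on words, and the claim is clear for the
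  constant function $1$. So it suffices to prove it for $\sigma$. Write
  $w=w_0w_1$ with $|w_0|=\ell$. If $uw_0$ is invalid, then
  $\sigma(uwv)=\sigma(uw_0)$. These terms contribute
  $z_u(a+b)^{k-\ell}$, where $z_u$ is the sum of $\sigma(uw_0)w_0$ over
  all such $w_0$.

  For the other terms, fix a $j$-block among the $\ell$ positions that
  follow $u$. Write $w_0=pyq$, where $y$ occupies this block. Every
  skeleton is either contained in the block or disjoint from it, and
  the levels inside the block are the same as in the first
  $j$-block. Hence $uw_0$ is valid iff $y$ is valid and $(p,q)$
  satisfies a condition that does not involve $y$. For the same reason,
  the length of the longest valid prefix of $upyqw_1v$ is then the same
  for all valid $y$, and
  \[
    \sigma(upyqw_1v)=\sigma(y)\cdot\tau(p,q,w_1)
  \]
  for a sign $\tau(p,q,w_1)$ that does not depend on $y$. Summing over
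  $y$ gives $\tau(p,q,w_1)\,p\,g_j\,q\,w_1$, which lies in the ideal.
\end{proof}

\noindent For square matrices $B_a,B_b$ and a word $w$, we write $B_w$
for the corresponding product.

\begin{thm}\label{thm:example}
  The syntactic algebra of $E$ is algebraic and of infinite
  dimension. Moreover, for all complex $j\times j$-matrices $B_a,B_b$,
  the sequences
  \[
    \Bigl(\sum_{|w|=k}E(uwv)\,B_w\Bigr)_{k\ge0}
  \]
  satisfy a recurrence of order $2P_j+j$ that does not depend on $u$
  and $v$.
\end{thm}
\begin{proof}
  The dimension is infinite by Lemma~\ref{lem:nonregular}. By
  Lemma~\ref{lem:window} and the Cayley--Hamilton theorem, the
  displayed sequences are annihilated by $z^{2P_j}\chi(z)$, where
  $\chi$ is the characteristic polynomial of $B_a+B_b$.

  For algebraicity, it suffices to consider a non-zero element
  $x=\sum_yc_yy$ without constant term. Define matrices $B_a,B_b$ over
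  $\C[t]$, indexed by the proper prefixes of the words occurring in
  $x$, as follows. For a letter $d$, the entry of $B_d$ at $(p,pd)$ is
  $1$ whenever $pd$ is an index, the entry at $(p,\eps)$ is $c_{pd}t$,
  and all other entries are $0$. Then $(B_w)_{\eps,\eps}$ is the
  coefficient of $w$ in $\sum_kt^kx^k$, so
  \begin{equation}\label{eq:gf}
    \sum_kE(ux^kv)\,t^k=\sum_wE(uwv)\,(B_w)_{\eps,\eps}.
  \end{equation}
  The matrix $B_a+B_b$ is nilpotent modulo $t$. Hence
  $\sum_i(B_a+B_b)^i$ converges over $\C[[t]]$, and its sum
  $Q=(I-B_a-B_b)^{-1}$ has entries in $\C(t)$.

  Apply Lemma~\ref{lem:window} with $j$ the size of the matrices. It
  shows that~\eqref{eq:gf} is a complex linear combination of the
  polynomials $(B_w)_{\eps,\eps}$ for $|w|<2P_j$ and the rational
  series $(B_wQ)_{\eps,\eps}$ for $|w|=2P_j$. These finitely many
  series do not depend on $u$ and $v$, and their coefficient sequences
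  satisfy a common linear recurrence. So $o_E(x)$ is finite.
\end{proof}

\begin{rem}
  Take for $B_a,B_b$ the transition matrices of a deterministic
  automaton. The second claim then says that uniform recurrences
  persist when one counts only the words $w$ of a fixed regular
  language. We do not claim that $E$ is context-free.
\end{rem}

\section{Conclusion and Future Work}

\noindent We have bounded the order of the recurrences that govern
counting in contexts, for regular languages given by unambiguous
grammars. The bound yields a sound regularity test, which is complete
for languages without infinite antichains of residuals and for
languages whose syntactic algebra satisfies a polynomial identity. By
Corollary~\ref{cor:size}, the general regularity problem is decidable
as soon as the width of a regular language can be bounded computably in
the size of an unambiguous grammar for it.

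The main question left open is whether an unambiguous context-free
language can have an algebraic syntactic algebra of infinite
dimension. If not, then the algorithm of Theorem~\ref{thm:main} decides
regularity for all unambiguous grammars. By Theorem~\ref{thm:example},
a proof would have to use the grammar for more than the existence of
uniform recurrences.

\end{document}
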